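\documentclass[aps,prd,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4}

\newcommand{\E}{{\cal E}}
\newcommand{\HH}{{\cal H}}
\newcommand{\LL}{{\cal L}}
\newcommand{\dd}{{\rm d}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}

\begin{document}

\title{Repeatable light paths in the Szekeres -- Szafron models with arbitrary pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light path is repeatable (an RLP) if rays sent from one source to one observer at different times cross the same matter particles. We determine all RLPs, ray by ray, in both families of the Szekeres -- Szafron spacetimes, with an arbitrary pressure $p(t)$ and hence an arbitrary cosmological constant. Repeatability is assumed only on an arbitrarily short segment and for an arbitrarily short time. Apart from anti-de Sitter space, an RLP in a region with shear is of one of three kinds. It runs along an axis of symmetry, or it is a geodesic of a totally geodesic matter shell, or it is an oblique path in one explicit family of solutions, which has two parameters besides the scale. The last two kinds are absent from the earlier classification for dust. Paths of the third kind are repeatable in one direction only. They occur with $0<p<\rho$, but not in dust of non-negative density. In the $\beta'\neq0$ family, away from necks, a single nonradial RLP forces all the shells it crosses to form a Friedmann region.
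\end{abstract}

\maketitle

\section{The motivation}

In an inhomogeneous universe, successive rays from a comoving source to a comoving observer usually pass through different matter. Sources that are aligned on the sky then do not stay aligned. This is a form of the position drift, or cosmic parallax, which has been proposed as a test of homogeneity \cite{QQA,KB} and for which general formulae are now available \cite{KK,HK}. For such a test one should know along which lines of sight the effect can be absent.

The spacetimes in which {\em all} light paths are repeatable are known. Hasse and Perlick \cite{HP} showed that they are those in which the velocity of matter is proportional to a conformal Killing field. Krasi\'nski found them among the shearfree normal models \cite{K11,K12}. He also compared the existing criteria of zero drift and applied them to both Szekeres families \cite{K23}.

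Less is known about {\em individual} repeatable light paths (RLPs). The closest result is that of Krasi\'nski and Bolejko \cite{KB}, who introduced the term and studied the $\beta'\neq0$ Szekeres dust models. They concluded that, outside the Friedmann limit, the only RLPs are the axial rays of the axially symmetric models and the radial rays of the models with a 3-dimensional symmetry group, such as the Lema\^{\i}tre -- Tolman (L--T) model. Their analysis does not cover pressure or the $\beta'=0$ family. It also leaves three points open within its own class.
\begin{enumerate}
\item For the models with a 3-dimensional group, the proof assumes $\Lambda=0$ (Appendix G of Ref. \cite{KB}).
\item Appendices C, F and G there equate two polynomials in $\dd t/\dd r$. This presupposes that every root of the first polynomial belongs to an RLP, whereas a single RLP supplies just one common root.
\item The coordinate $r$ is the parameter on the rays, so rays of constant $r$ are not seen.
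\end{enumerate}

The aim of this paper is a complete list of RLPs for the whole Szekeres -- Szafron class, with no condition on $p(t)$, on the symmetry or on the existence of a Big Bang. The method is local and does not require solving the evolution equation. We show that repeatability makes the shear an algebraic function of the slope of the ray, and then we examine the poles of this function.

Section \ref{models} puts both families in a common form, and Sec. \ref{defin} fixes the definition of an RLP. In Sec. \ref{geod} the geodesic equations are reduced to two conditions on the path. These are solved in Sec. \ref{rlp}, which ends with the main theorem. The dust models are treated in Sec. \ref{dust}, examples are given in Sec. \ref{examples}, and Sec. \ref{summary} is a summary. The algebraic part of the proof is in Appendix \ref{app}.

\section{The Szekeres -- Szafron solutions}\label{models}

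We set $8\pi G$ and the speed of light to 1. A variable used as a subscript denotes a derivative. The cosmological constant is included in the energy density $\rho$ and the pressure $p$, so dust of density $\rho_{\rm d}$ has $p=-\Lambda$ and $\rho=\rho_{\rm d}+\Lambda$.

The solutions of Szekeres \cite{Szek} and Szafron \cite{Szaf} (see also Refs. \cite{PK,FS}) describe a perfect fluid with velocity $\partial_t$ and pressure $p(t)$. We write their metric as
\begin{equation}\label{metric}
g=\dd t^2-\Phi^2\left(F^2\dd r^2+q\right),\qquad q=\frac{\dd x^2+\dd y^2}{\E^2}.
\end{equation}
The functions $\Phi(t,r)>0$, $\E(r,x,y)>0$ and $F(t,r,x,y)$ are smooth. Points with $F=0$ are removed from the spacetime. A hypersurface of constant $r$ will be called a {\em shell}. On each shell $t$ ranges over an interval, and
\begin{equation}\label{fried}
2\Phi\Phi_{tt}+\Phi_t^2+k(r)+p(t)\Phi^2=0 .
\end{equation}

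In the $\beta'\neq0$ family, where ${\rm e}^\beta=\Phi/\E$,
\begin{gather}
\E=A(x^2+y^2)+2B_1x+2B_2y+C,\qquad 4\left(AC-B_1^2-B_2^2\right)=k+w^2,\label{E}\\
\Phi_r/\Phi-\E_r/\E=wF.\label{w}
\end{gather}
Here $A,B_1,B_2,C$ and $w\neq0$ are functions of $r$. In the notation of Ref. \cite{KB}, $w=1/h$.

In the $\beta'=0$ family, $\Phi=\Phi(t)$, $k$ is constant, $\E=1+k(x^2+y^2)/4$, and
\begin{equation}\label{classII}
\begin{gathered}
F=f(t,r)+\Sigma,\qquad \Sigma=\left[\tfrac12U_3(x^2+y^2)+U_1x+U_2y+2U_0\right]/\E,\\
\Phi^2f_{tt}+3\Phi\Phi_tf_t-kf=U_3+kU_0,
\end{gathered}
\end{equation}
with arbitrary $U_i(r)$. Equations (\ref{E}) and (\ref{w}) then hold with $w=0$.

Let $H=\Phi_t/\Phi$. In both families
\begin{gather}
F_{tx}=F_{ty}=0,\label{sep}\\
\Phi^2\left(F_{tt}+3HF_t\right)=kF+K,\qquad K_t=0,\qquad 2wK=2k\E_r/\E-k_r.\label{lin}
\end{gather}
For $w\ne0$, Eq. (\ref{w}) gives $H_r=wF_t$, which implies (\ref{sep}). Equation (\ref{lin}) is then the $r$-derivative of (\ref{fried}), written as $2H_t+3H^2+k/\Phi^2+p=0$. For $w=0$, both equations follow from (\ref{classII}), with $K=U_3+kU_0-k\Sigma$. In that family the functions $\Sigma$ are exactly the solutions of
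\begin{equation}\label{hess}
{\rm Hess}_q\,\Sigma=Kq,\qquad K+k\Sigma=\text{a function of }r .
\end{equation}

We also allow $w$ to vanish on some shells and not on others. The model is then of the first family where $w\neq0$, and of the second in the interior of the set $w=0$. By continuity, (\ref{fried}) -- (\ref{w}), (\ref{sep}) and (\ref{lin}) hold everywhere. By (\ref{w}), the shells with $w=0$ are those that are totally geodesic. An isolated one is a neck or a belly \cite{HeKr}; we call both {\em necks}.

The metric, and the equations just listed, are preserved by
\begin{equation}\label{gauge}
(\Phi,\E,F,w,k,K)\to(\lambda\Phi,\lambda\E,F/\lambda,\lambda w,\lambda^2k,\lambda K),\qquad\lambda=\lambda(r)>0,
\end{equation}
and by a simultaneous change of sign of $F$, $w$ and $K$.

The principal expansion rates are $H+F_t/F$, $H$ and $H$, so the shear is proportional to $F_t$. By (\ref{sep}), $F_t$ depends only on $t$ and $r$. We call a shell {\em shearing} if $F_t$ is not identically zero on it. Such shells form an open set. If $F_t$ vanishes on a shell during an interval of time, then it vanishes there at all times, by uniqueness for the linear equation (\ref{lin}). Hence on a shearing shell $F_t\neq0$ for a dense set of times. An interval of non-shearing shells is a Friedmann region \cite{PK}.

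\section{Remarks on the definition of a repeatable path}\label{defin}

A {\em ray} is a compact segment of a future-directed null geodesic. Its {\em path} $\Gamma$ is the oriented regular curve that it traces in the comoving coordinates $(r,x,y)$. A {\em lift} of $\Gamma$ is any future-directed null curve that projects onto $\Gamma$. A lift is fixed by its starting time, and in general it is not a geodesic.

We say that a ray has a {\em repeatable path} if all the lifts of its path that are sufficiently close to it are geodesics. If $s$ is a parameter on $\Gamma$, these lifts sweep out a connected, relatively open set $\Omega$ in the strip of the $(s,t)$ plane that lies over $\Gamma$.

For a single line of sight, this is the condition of Ref. \cite{HP} that aligned sources stay aligned. It is also the verbal definition of Ref. \cite{KB}, except that we require it only for a short interval of emission times. The equations of Ref. \cite{KB} are linearised in the delay between two rays. We show in Sec. \ref{examples} that the linearised condition, imposed on one ray only, is strictly weaker.

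At a given point, a path is {\em radial} if $\dd x=\dd y=0$, {\em tangential} if $\dd r=0$, and {\em oblique} otherwise.

\section{Equations of null geodesics along a given path}\label{geod}

Let $\sigma$ be an affine parameter and let a dot denote $\dd/\dd\sigma$. We use the Lagrangian $-\frac12g_{\alpha\beta}\dot x^\alpha\dot x^\beta$, with spatial momenta $\pi_{(i)}$, $i=r,x,y$. On a null curve the equation for $t$ follows from the other three, because $\dot t\neq0$.

On a radial segment $\pi_{(x)}=\pi_{(y)}=0$, and the equation for $r$ only determines $\sigma$. So a lift of a radial segment is a geodesic if and only if
\begin{equation}\label{radial}
F_x=F_y=0\quad\text{along the segment}.
\end{equation}

On a segment with no radial points, let $s$ be the arc length measured by $q$. Write $(\dd x/\dd s,\dd y/\dd s)=\E(\cos\theta,\sin\theta)$ and define
\begin{equation}\label{defs}
\begin{gathered}
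e=\E(\cos\theta\,\partial_x+\sin\theta\,\partial_y),\qquad m=\E(-\sin\theta\,\partial_x+\cos\theta\,\partial_y),\\
a=\frac{\dd r}{\dd s},\qquad u=aF=\tan\chi,\qquad N=\sqrt{1+u^2}.
\end{gathered}
\end{equation}
Thus $\chi(s,t)$ is the angle between the path and the shell at the time $t$, and $u(s,t)$ is the slope. Let $D$ denote the derivative by $s$ at fixed $t$. On spacetime functions $D=a\partial_r+e$. A lift obeys $\dd t/\dd s=\Phi N$, so along it $\dd/\dd s=D+\Phi N\partial_t$.

With $J=\Phi^2\dot s$, the momenta are $\pi_{(r)}=JuF$ and $(\pi_{(x)},\pi_{(y)})=(J/\E)(\cos\theta,\sin\theta)$. The Euler -- Lagrange equations become
\begin{equation}\label{EL}
\frac{\dd\pi_{(i)}}{\dd s}=J\left[u^2\,\partial_i\ln|\Phi F|+\partial_i\ln(\Phi/\E)\right].
\end{equation}
Their projection on $e$ is
\begin{equation}\label{J}
\frac{\dd\ln J}{\dd s}=a\frac{\E_r}{\E}+au\,e(F),
\end{equation}
and it determines $\sigma$. Their projection on $m$ is
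\begin{equation}\label{T}
\theta_s+m(\ln\E)=a^2F\,m(F).
\end{equation}
In the $r$-component we insert (\ref{J}) and $\dd F/\dd s=aF_r+e(F)+\Phi NF_t$. The terms with $F_r$ cancel. Using (\ref{w}) and dividing by $F$ we obtain $\dd u/\dd s+\Phi Nu_t+aN^2e(F)=wN^2$, that is,
\begin{equation}\label{L}
Du+2\Phi Nu_t=\gamma N^2,\qquad\gamma=w-a\,e(F).
\end{equation}

A lift of such a segment is therefore a geodesic if and only if (\ref{T}) and (\ref{L}) hold on it. For an RLP they must hold throughout $\Omega$. By (\ref{sep}), $m(F)$ and $\gamma$ depend on $s$ alone.

\section{Repeatable light paths}\label{rlp}

We consider the three types of segment in turn.

\medskip
{\bf A. Radial segments.}

By (\ref{sep}), condition (\ref{radial}) does not contain $t$. So every radial ray has a repeatable path. Radial rays are known to require axial symmetry \cite{ND,BKHC,KB}, and we include a short proof that covers both families.

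Place the segment at $\xi=x+{\rm i}y=0$. Equations (\ref{w}) and (\ref{radial}) show that $\kappa=(B_1-{\rm i}B_2)/C$ is constant. In the coordinate $\tilde\xi=\xi/(1+\kappa\xi)$ the function $\E$ is replaced by $C+(A-C|\kappa|^2)|\tilde\xi|^2$, so $q$ is invariant under rotations of $\tilde\xi$. Where $w\neq0$, so is $F$, by (\ref{w}). In the $\beta'=0$ family, (\ref{hess}) gives the same ordinary differential equation for $\Sigma$, with the same initial data, on every geodesic of $q$ that leaves $\xi=0$. So $F$ is again invariant. Thus the segment lies on a symmetry axis of the layer of shells that it crosses.

\medskip
{\bf B. Tangential segments.}

Here $a=u=0$. Equation (\ref{T}) says that the path is a geodesic of $q$, and (\ref{L}) says that $w=0$ on the shell. Neither condition contains $t$. So every geodesic of $q$ on a shell with $w=0$ is an RLP, and no other shell contains a ray.

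\medskip
{\bf C. Oblique segments in shearing shells.}

Let $\Gamma$ be an RLP, and let $I$ be a maximal interval on which it is oblique and lies in shearing shells. In (\ref{T}) only the factor $F$ depends on $t$. Hence
\begin{equation}\label{Tsplit}
m(F)=0,\qquad\theta_s+m(\ln\E)=0 .
\end{equation}
The first of these is Eq. (6.5) of Ref. \cite{KB}. It remains to solve (\ref{L}).

Since $r$ is monotonic on $I$, we can use (\ref{gauge}) to make $\E_r$ vanish at the points of $\Gamma$. We do so, and define $s$ by the rescaled $q$. Put $c(s)=aK$ and $\ell=ku+c$. Equations (\ref{w}) and (\ref{lin}) give
\begin{equation}\label{sys}
D\ln\Phi=wu,\qquad\Phi^2(u_{tt}+3Hu_t)=\ell,\qquad k_s=-2wc .
\end{equation}
The pressure does not appear in these equations. Define
\begin{equation}
v=\Phi u_t,\qquad Z=Nv,\qquad V=\gamma N^2-2Z,
\end{equation}
so that (\ref{L}) reads $Du=V$. The set $v\neq0$ is open and dense in the part of $\Omega$ that lies over $I$. Near any of its points we can use $(s,u)$ as coordinates, and then
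\begin{equation}
\Phi\partial_t=v\partial_u,\qquad D=\partial_s+V\partial_u .
\end{equation}

Since $D$ commutes with $\partial_t$, we have $Dv=v(wu+V_u)$. Therefore $DZ=Z(uV/N^2+wu+V_u)$. When $V$ is substituted, the terms $ZZ_u$ cancel, and we find
\begin{equation}\label{transport}
Z_s+\gamma N^2Z_u=(3\gamma+w)uZ-\frac{2u}{N^2}Z^2 .
\end{equation}
Next we apply $D$ to the second equation of (\ref{sys}). We use $DH=wu_t$ and $\Phi^2(V_{tt}+3HV_t)=v^2V_{uu}+\ell V_u$. The result is
\begin{equation}\label{ode}
\frac{Z^2}{N^2}\left(V_{uu}+3w\right)+\ell V_u-kV+2wu\ell=k_su+c_s .
\end{equation}

These are two equations for the one function $Z(s,u)$. We prove in Appendix \ref{app} that every nonvanishing solution has the form
\begin{equation}\label{key}
Z=z(s)N^2 .
\end{equation}
With this, (\ref{transport}) becomes $z_s=uz(\gamma+w-2z)$. So $z_s=0$ and $\gamma=2z-w$, which gives $V=-wN^2$. Equation (\ref{ode}) then becomes
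\begin{equation}
w(k+z^2)(1+u^2)=k_su+c_s,
\end{equation}
and all its coefficients must vanish. The continuous function $z=v/N$ is locally constant wherever it is nonzero, so by connectedness it is one nonzero constant over $I$. Together with the last equation of (\ref{sys}) this gives
\begin{equation}\label{result}
\begin{gathered}
z\neq0,\ k,\ c\ \text{ are constant},\qquad w(k+z^2)=wc=0,\\
\Phi u_t=zN,\qquad D\chi=-w,\qquad\gamma=2z-w .
\end{gathered}
\end{equation}
The second equation of (\ref{sys}) now reads $z^2u+2zN\Phi_t=\ell$, so
\begin{equation}\label{Phit}
\Phi_t=\frac{(k-z^2)u+c}{2zN}.
\end{equation}

The interval $I$ is the whole of $\Gamma$. Indeed, (\ref{result}) gives $D\chi_t=0$. On the other hand, $\chi_t=\sin\chi\cos\chi\,F_t/F$ tends to zero, for every $t$, on approach to a radial point, a tangential point or a non-shearing shell. If $I$ ended at such a point, $\chi_t$ would vanish on an open set over $I$, contrary to $z\neq0$.

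Two subcases remain.

\medskip
{\bf C1.} $k=-z^2$ and $c=0$. By (\ref{result}), this holds whenever $w\neq0$ at some point of $\Gamma$.

Now $\Phi_t=-zu/N$. It follows that $(\Phi N)_t=0$ and $\Phi\Phi_{tt}=\Phi_t^2+k=-z^2/N^2$. By (\ref{fried}), $p=3z^2/(\Phi N)^2$ is a positive constant, and $\Phi_{tt}=-(p/3)\Phi$. The same linear equation is obeyed by $\Phi u=-(\Phi N/z)\Phi_t$. It is then obeyed by $\Phi F$ at all $(x,y)$, since $F-u/a$ does not depend on $t$.

All three scale factors thus have the relative acceleration $-p/3$. Hence the electric part of the Weyl tensor vanishes, and the Raychaudhuri equation gives $\rho=-p$. The magnetic part vanishes in every Szekeres -- Szafron model \cite{BR,FS}. So a neighbourhood of the ray has constant curvature with $\Lambda=-p<0$. It is a piece of anti-de Sitter space, in which the ``fluid'' is only a congruence of test particles.

\medskip
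{\bf C2.} $w=0$ all along $\Gamma$.

The shells crossed by $\Gamma$ belong to the $\beta'=0$ family. Since $\E_r=0$ on $\Gamma$, Eq. (\ref{w}) gives $\Phi_r=\E_r=0$ on these shells. We make $z=1$ by a constant rescaling (\ref{gauge}) and a choice of the sign of $F$. We then take $r=s$, so that $a=1$.

Let $\dd\eta=\dd t/\Phi$. Equations (\ref{result}) give $Du=0$ and $u_\eta=N$, so $u=\sinh\eta$ after a shift of $\eta$. We may therefore write $F=\sinh\eta+\Sigma$ with $\Sigma=0$ on $\Gamma$. Equation (\ref{Phit}) becomes
\begin{equation}\label{HH}
\HH\equiv\frac{\dd\ln\Phi}{\dd\eta}=\frac{(k-1)\sinh\eta+c}{2\cosh\eta}.
\end{equation}

By (\ref{Tsplit}), $\Gamma$ projects onto a unit-speed geodesic of $q$, a metric of constant curvature $k$. Let $\sn X=\sin(\sqrt kX)/\sqrt k$ and $\cs X=\cos(\sqrt kX)$. These are real for all real $k$, with limits understood at $k=0$. In Fermi coordinates $(X,Y)$ based on this geodesic, $q=\cs^2Y\,\dd X^2+\dd Y^2$, and the path is
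\begin{equation}\label{path}
X=r,\qquad Y=0,\qquad r\ \text{increasing}.
\end{equation}
On it $\Sigma=0$, $m(\Sigma)=0$ and $e(\Sigma)=-\gamma=-2$. Also ${\rm Hess}_q\Sigma=(c-k\Sigma)q$ by (\ref{hess}). On each shell this is a second-order ordinary differential equation along every geodesic that leaves the point of $\Gamma$, so these data determine $\Sigma$. Altogether,
\begin{equation}\label{exc}
\begin{aligned}
g&=\Phi^2\left[\dd\eta^2-(\sinh\eta+\Sigma)^2\dd r^2-\cs^2Y\,\dd X^2-\dd Y^2\right],\\
\Phi^2&=\Phi_0^2\,(\cosh\eta)^{k-1}\exp\left(c\arctan\sinh\eta\right),\\
\Sigma&=\frac ck\left[1-\cs Y\cs(X-r)\right]-2\cs Y\sn(X-r),
\end{aligned}
\end{equation}
with constant $\Phi_0$, $k$ and $c$. For $k=0$ the first term of $\Sigma$ is $\frac c2[(X-r)^2+Y^2]$.

Conversely, take any $\Phi_0>0$ and any real $k$ and $c$. The metric (\ref{exc}) obeys (\ref{lin}) and (\ref{hess}) with $K=c-k\Sigma$. It is therefore a $\beta'=0$ solution, with $p(t)$ given by (\ref{fried}). The path (\ref{path}) has $Du=0$, $\Phi u_t=N$, $\gamma=2$ and $m(F)=0$, so it obeys (\ref{T}) and (\ref{L}) at all times. Reversing the path changes the sign of $u_t$ and leaves $Du$ and $\gamma$ unchanged. The reversed path therefore violates (\ref{L}) at all times.

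\medskip

Cases A -- C give necessary conditions. To complete the converse, take any ray that is nowhere oblique on a shearing shell. Its radial segments, tangential segments and oblique segments together cover a dense part of its path. On the oblique ones $F_t=0$, so (\ref{T}) and (\ref{L}) do not contain $t$ and are unchanged by reversal. The same is true of the conditions in cases A and B. Every lift, in either direction, thus obeys the geodesic equation on a dense set, and by continuity everywhere.

We have established the following result.

\medskip
{\bf Theorem.} {\em Consider a Szekeres -- Szafron spacetime of either family, with any smooth pressure $p(t)$, no open part of which is anti-de Sitter. A ray has a repeatable path if and only if one of the following holds.}

{\em (i) The ray is nowhere oblique on a shearing shell. Each connected part of its path in the shearing region is then either a radial segment on a symmetry axis of the shells it crosses, or a geodesic of $q$ on a shell with $w=0$. Such a path is repeatable at all times and in both directions.}

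{\em (ii) Near the ray the metric can be put in the form (\ref{exc}), and the path is part of (\ref{path}). Such a path is oblique everywhere and is repeatable in one direction only.}
\medskip

Tangential segments and case (ii) both need $w=0$. This gives a test of the Friedmann geometry that uses one line of sight instead of all of them.

\medskip
{\bf Corollary 1.} {\em Under the assumptions of the Theorem, let an RLP be nonradial at a point of a shell with $w\neq0$. Then the shear vanishes on the whole shell at all times. In particular, in a $\beta'\neq0$ model without necks, the shells crossed by one nowhere radial RLP form a Friedmann region.}

\section{RLPs in the dust models}\label{dust}

We now find the members of (\ref{exc}) that have constant pressure. Equation (\ref{fried}) and the constraint $\Phi^2\rho=3\HH^2+k+2(\HH F_\eta-K)/F$ give
\begin{equation}\label{prho}
\Phi^2p=-\left(2\HH_\eta+\HH^2+k\right),\qquad
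\Phi^2\rho=3\left(\HH^2+k\right)-\frac{(k+1)\sinh\eta+c}{\sinh\eta+\Sigma}.
\end{equation}
The pressure is constant if and only if
\begin{equation}\label{pconst}
\HH_{\eta\eta}=\HH\HH_\eta+\HH^3+k\HH .
\end{equation}
By (\ref{HH}) both sides are meromorphic in $\eta$. If (\ref{pconst}) holds on an interval, it therefore holds in the complex plane. The limit $\eta\to+\infty$ gives $(k-1)(k+1)^2=0$. At $\eta={\rm i}\pi/2$ the residue of $\HH$ is $\varrho=(k-1-{\rm i}c)/2$, and the third-order poles in (\ref{pconst}) give $\varrho(\varrho-2)(\varrho+1)=0$. So $\varrho$ is real and $c=0$.

The pair $(k,c)=(-1,0)$ is anti-de Sitter space, by case C1. The pair $(1,0)$ has $\Phi=\Phi_0$, $\Lambda=1/\Phi_0^2$ and
\begin{equation}
\rho_{\rm d}=\frac{2\Lambda\Sigma}{\sinh\eta+\Sigma},\qquad\Sigma=-2\cos Y\sin(X-r).
\end{equation}
This density takes negative values in every neighbourhood of the path. Neither pair has $\Lambda=0$. Hence:

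\medskip
{\bf Corollary 2.} {\em Consider a Szekeres dust model of either family. Suppose that $\Lambda=0$, or that $\rho_{\rm d}\geq0$ and no open part is anti-de Sitter. Then the RLPs are exactly the paths described in (i).}
\medskip

For dust the hypothesis of repeatability can be weakened further. When $p$ is constant, $\Phi$ is analytic in $t$ by (\ref{fried}). So are $F$ and $F_r$, by (\ref{lin}) and its $r$-derivative. Both sides of (\ref{T}) and (\ref{L}) are then analytic in $t$ at each fixed $s$.

Suppose that infinitely many rays in a compact region of spacetime share the path $\Gamma$. They solve one first-order equation for $t$ along $\Gamma$. So no two of them meet over the same point of $\Gamma$, and a subsequence converges to a lift. At each nonradial point, (\ref{T}) and (\ref{L}) hold for a set of times that accumulates on this lift, and hence for all nearby times. On radial segments (\ref{radial}) does not contain $t$. By continuity, all lifts near the limiting one are geodesics, so $\Gamma$ is an RLP. This proves:

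\medskip
{\bf Corollary 3.} {\em In the models of Corollary 2, a path that is oblique at some point of a shearing shell is followed by only finitely many rays within any compact region of spacetime.}

\section{Examples}\label{examples}

{\bf Necks.} Take quasi-spherical dust with $k=1-r^2$ and $w=r$, so that $q$ is the metric of a unit sphere. Let the mass function, the bang time $t_B$ and the coefficients of $\E$ be smooth functions of $r^2$. Then $F=2\,\partial\ln(\Phi/\E)/\partial(r^2)$ is smooth at the neck $r=0$. There $F_t=2\,\partial H/\partial(r^2)$, so the neck is shearing if, for instance, $\dd t_B/\dd(r^2)\neq0$. All its great circles are RLPs wherever $F\neq0$, and no axial symmetry is needed. If $\E_r=0$, they are nonradial RLPs of an L--T model. They escape the argument of Ref. \cite{KB} that a geodesic of constant $r$ is timelike, because that argument uses $w\neq0$.

\medskip
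{\bf The $\beta'=0$ family.} Here every shell has $w=0$. A whole circle of RLP directions therefore exists at every event, even when the model has no symmetry. This extends the known plane of drift-free directions of the axial Bianchi I models (see, e.g., Ref. \cite{Sch}).

\medskip
{\bf A one-way path.} Case (ii) can be checked without Sec. \ref{geod}. The hypersurface $Y=0$ of (\ref{exc}) is fixed by a reflection, so it is totally geodesic. Up to a conformal factor its metric is $\dd\eta^2-F^2\dd r^2-\dd X^2$, where $F$ depends on $\eta$ and $X-r$. The geodesic equations of this metric are
\begin{equation}
\ddot\eta=-FF_\eta\dot r^2,\qquad\ddot X=FF_X\dot r^2,\qquad F^2\dot r+\dot X={\rm const}.
\end{equation}
On $X=r$ we have $F=\sinh\eta$ and $F_X=-2$. The null curves
\begin{equation}
X=r,\qquad\dot r=1/\cosh^2\eta,\qquad\dot\eta=1/\cosh\eta
\end{equation}
obey all three equations, whatever the time of emission. Explicitly, $\sinh\eta=\tan(r-r_0)$ with an arbitrary constant $r_0$.

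Take $k=0$ and $c=-1$. By (\ref{prho}), $\Phi^2p\to3/4$ as $\eta\to0$, while on the path $\Phi^2\rho=3\HH^2-1+1/\sinh\eta$. So $0<p<\rho$ near the path for small $\eta>0$. Energy conditions therefore do not exclude case (ii), and Corollary 2 does not extend to variable pressure.

\medskip
{\bf A path repeatable to first order only.} Consider the L--T models with $p=0$, $k=0$ and $w=1$. Take the equatorial spiral whose longitude equals $r$. It has $a=\gamma=1$ and $u=F=\Phi_r/\Phi$, and it obeys (\ref{T}). Equation (\ref{L}) reads
\begin{equation}
\Xi(t,r)\equiv F_r+2\Phi NF_t-N^2=0 .
\end{equation}
Let $d(r)\in\mathbb R^2$ be the initial data of (\ref{fried}) at a fixed time. We impose $\Xi=\Xi_t=0$ on a single lift $t=T(r)$. These two equations are linear in $d_{rr}$. Their matrix is $\partial(\ln\Phi,H)/\partial d$, which is invertible because the flow of (\ref{fried}) is a local diffeomorphism. Together with $T_r=\Phi N$ they form a regular system of ordinary differential equations for $d$ and $T$.

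This system has local solutions with any nonzero initial values of $F$ and $F_t$. In the resulting model $t=T(r)$ is an oblique ray through shearing shells, and the lift delayed by $\tau$ obeys the geodesic equation up to $O(\tau^2)$. By Corollary 2 its path is not an RLP. So the interval of emission times in our definition may be arbitrarily short, but it cannot be replaced by the linearised condition on one ray.

\section{Summary}\label{summary}

We have found all repeatable light paths between comoving sources and observers in the Szekeres -- Szafron spacetimes, leaving aside only test congruences in anti-de Sitter space. In regions with shear they are:

({\it a}) radial segments on axes of rotational symmetry, which include the radial rays of the models with a 3-dimensional symmetry group;

({\it b}) geodesics of the shells with $w=0$, which include necks and all shells of the $\beta'=0$ family;

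({\it c}) the one-way paths (\ref{path}) of the solutions (\ref{exc}).

The list of Ref. \cite{KB} is ({\it a}). We have shown that it is complete for $\beta'\neq0$ models without necks, for any $\Lambda$ and any pressure, and that otherwise it must be enlarged by ({\it b}) and ({\it c}). For dust of non-negative density ({\it c}) does not occur, and a path that crosses a shearing shell obliquely is used by only finitely many rays in any compact region. We have not estimated the rate of drift along such paths.

\appendix

\section{Solutions of (\ref{transport}) and (\ref{ode})}\label{app}

In this appendix a prime denotes $\partial/\partial u$. Put
\[
b=\frac u{1+u^2},\qquad\alpha=3\gamma+w,\qquad\mu=\gamma+\tfrac32w,\qquad
Q=(\gamma+w)u\ell-\tfrac12\left(\gamma kN^2+k_su+c_s\right),
\]
and let $\LL=\partial_s+\gamma N^2\partial_u$. Equations (\ref{transport}) and (\ref{ode}) are
\begin{align}
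\LL Z&=\alpha uZ-2bZ^2,\label{a1}\\
Z''&=R\equiv\mu+\frac{N^2}{Z^2}\left(Q+kZ-\ell Z'\right).\label{a2}
\end{align}
We use only that $\gamma,\alpha,\mu,k$ are smooth functions of $s$, and that $\ell$ and $Q$ are polynomials in $u$, of degrees at most 1 and 2, with smooth coefficients. Let $Z$ be a smooth nonvanishing solution on a rectangle in the $(s,u)$ plane. We show that $Z/N^2$ does not depend on $u$.

\subsection{The integrability condition}

For any function $G$ we have $\LL(G')=(\LL G)'-2\gamma uG'$. Applying this twice to (\ref{a1}) gives
\begin{align}
\LL(Z')&=\alpha Z+(\alpha-2\gamma)uZ'-2b'Z^2-4bZZ',\label{a3}\\
\LL(Z'')&=2(\alpha-\gamma)Z'+\left[(\alpha-4\gamma)u-4bZ\right]Z''-2P,
\end{align}
where $P=b''Z^2+4b'ZZ'+2bZ'^2$. Regard $R$ as a function of $(s,u,Z,Z')$. Applying $\LL$ to (\ref{a2}) we get
\begin{equation}\label{a5}
2P=2(\alpha-\gamma)Z'+\left[(\alpha-4\gamma)u-4bZ\right]R-R_s-\gamma N^2R_u-R_Z\,\LL Z-R_{Z'}\,\LL(Z'),
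\end{equation}
where
\[
R_Z=-\frac{N^2}{Z^3}\left(2Q+kZ-2\ell Z'\right),\qquad R_{Z'}=-\frac{N^2\ell}{Z^2}.
\]
Substitute (\ref{a1}) and (\ref{a3}) in (\ref{a5}). Every term on the right is at most linear in $Z'$. The function $b$ enters at most linearly, and $b'$ enters only through $N^2b'$. Collecting powers of $Z$ we obtain
\begin{equation}\label{a6}
b''Z^2+4b'ZZ'+2bZ'^2=Z'\sum_{j=0}^{2}A_jZ^{-j}+\sum_{j=-1}^{2}C_jZ^{-j}.
\end{equation}
Here $A_j$ and $C_j$ are rational in $u$, with at most simple poles at $u=\pm{\rm i}$. Their explicit form will not be needed.

Equations (\ref{a2}) and (\ref{a6}) contain no $s$-derivatives of $Z$, so from now on $s$ is fixed. As a nonvanishing solution of (\ref{a2}), $Z$ is analytic in $u$.

\subsection{$Z$ is an algebraic function of $u$}

Suppose that $Z$ is transcendental over $\mathbb C(u)$. By (\ref{a6}), $Z'$ is algebraic over $\mathbb C(u,Z)$. By Puiseux's theorem, $Z'$ can be represented as a series in descending fractional powers of $Z$, whose coefficients are algebraic functions of $u$.

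If the leading power exceeded 1, nothing in (\ref{a6}) could balance $2bZ'^2$. If it were less than 1, nothing could balance $b''Z^2$. Therefore
\begin{equation}\label{a7}
Z'=\psi(u)Z+\text{lower powers of }Z,\qquad b''+4b'\psi+2b\psi^2=0,\qquad\psi\neq0 .
\end{equation}

On these series $\dd/\dd u$ acts as $\partial_u+Z'\partial_Z$. This is so because the two derivations agree on $\mathbb C(u,Z)$, and a derivation extends uniquely to an algebraic extension. Hence
\[
Z''=(\psi'+\psi^2)Z+\text{lower powers of }Z .
\]
But the series for $R$ has no positive powers of $Z$. So $\psi'+\psi^2=0$, and $\psi=1/(u-u_1)$ with a complex constant $u_1$. The second equation of (\ref{a7}) now says that
\[
\left[(u-u_1)^2\,b\right]''=0 .
\]
This is impossible, since $b$ has poles at both $u={\rm i}$ and $u=-{\rm i}$, and the factor $(u-u_1)^2$ removes at most one of them. So $Z$ is algebraic.

\subsection{$Z/N^2$ has no poles}

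Equations (\ref{a2}) and (\ref{a6}) are now identities between algebraic functions, and they hold on every branch of $Z$. At a finite point $u_0$, put $\delta=u-u_0$. A branch behaves there as $Z\sim Z_0\delta^\nu$, with $Z_0\neq0$ and rational $\nu$. If $\nu\neq0,1$, then $Z''$ is exactly of order $\delta^{\nu-2}$. There are three kinds of point to examine.

\medskip
(1) {\em $u_0\neq\pm{\rm i}$.} A pole of $Z/N^2$ means $\nu<0$. The four terms of $R$ are $O(1)$, $O(\delta^{-2\nu})$, $O(\delta^{-\nu})$ and $O(\delta^{-\nu-1})$. All these exponents exceed $\nu-2$, which contradicts (\ref{a2}).

\medskip
(2) {\em $u_0=\pm{\rm i}$.} Here $N^2$ has a simple zero, so a pole means $\nu<1$. The terms of $R$ are $O(1)$, $O(\delta^{1-2\nu})$, $O(\delta^{1-\nu})$ and $O(\delta^{-\nu})$. Again all the exponents exceed $\nu-2$, so (\ref{a2}) leaves only $\nu=0$.

For $\nu=0$ we have $Z'=o(\delta^{-1})$. In (\ref{a6}) the term $b''Z^2$ is then exactly of order $\delta^{-3}$. The other two terms on the left are $o(\delta^{-3})$, and the right side is $o(\delta^{-2})$. This is a contradiction.

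\medskip
(3) {\em $u=\infty$.} Here $Z\sim Z_0u^\nu$, and a pole means $\nu>2$. Then $Z''$ is unbounded, while $R=\mu+O(u^{4-2\nu})+O(u^{2-\nu})$ is bounded. This contradicts (\ref{a2}).

\medskip
Thus $Z/N^2$ is a meromorphic function without poles on the compact Riemann surface of $Z$. It is therefore constant in $u$, which proves (\ref{key}). $\square$

\begin{thebibliography}{99}

\bibitem{QQA} C. Quercellini, M. Quartin and L. Amendola, {\it Phys. Rev. Lett.} {\bf 102}, 151302 (2009).

\bibitem{KB} A. Krasi\'nski and K. Bolejko, {\it Phys. Rev.} {\bf D83}, 083503 (2011); arXiv:1007.2083.

\bibitem{KK} M. Korzy\'nski and J. Kopi\'nski, {\it J. Cosmol. Astropart. Phys.} {\bf 03}, 012 (2018).

\bibitem{HK} A. Heinesen and M. Korzy\'nski, arXiv:2406.06167 (2024).

\bibitem{HP} W. Hasse and V. Perlick, {\it J. Math. Phys.} {\bf 29}, 2064 (1988).

\bibitem{K11} A. Krasi\'nski, {\it Phys. Rev.} {\bf D84}, 023510 (2011); arXiv:1105.1299.

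\bibitem{K12} A. Krasi\'nski, {\it Phys. Rev.} {\bf D86}, 064001 (2012); arXiv:1205.6341.

\bibitem{K23} A. Krasi\'nski, {\it Acta Phys. Polon.} {\bf B54}, 2-A1 (2023); arXiv:2208.10440.

\bibitem{Szek} P. Szekeres, {\it Commun. Math. Phys.} {\bf 41}, 55 (1975).

\bibitem{Szaf} D. A. Szafron, {\it J. Math. Phys.} {\bf 18}, 1673 (1977).

\bibitem{PK} J. Pleba\'nski and A. Krasi\'nski, {\it An Introduction to General Relativity and Cosmology}, Cambridge University Press (2006).

\bibitem{FS} J. J. Ferrando and J. A. S\'aez, arXiv:1802.07066 (2018).

\bibitem{HeKr} C. Hellaby and A. Krasi\'nski, {\it Phys. Rev.} {\bf D66}, 084011 (2002).

\bibitem{ND} B. C. Nolan and U. Debnath, {\it Phys. Rev.} {\bf D76}, 104046 (2007).

\bibitem{BKHC} K. Bolejko, A. Krasi\'nski, C. Hellaby and M.-N. C\'el\'erier, {\it Structures in the Universe by Exact Methods}, Cambridge University Press (2009).

\bibitem{BR} A. Barnes and R. R. Rowlingson, {\it Class. Quant. Grav.} {\bf 6}, 949 (1989).

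\bibitem{Sch} T. Sch\"ucker, arXiv:2608.02371 (2026).

\end{thebibliography}

\end{document}
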